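\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\ptl}{\partial}
\newcommand{\ves}{\varepsilon}
\newcommand{\lmd}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{center}{\Large\bf A Short Proof of the Oscillator Variations\\[4pt]
of the Theorem on Harmonic Polynomials}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
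\end{center}

\begin{abstract}
Luo and Xu extended the classical theorem on harmonic polynomials to
two-parameter noncanonical oscillator representations of $sl(n,\F)$,
$o(2n,\F)$ and $o(2n+1,\F)$. We prove the irreducibility and the
decomposition in all three cases by one short argument. It rests on the
simplicity of the polynomial algebra as a module over the Weyl algebra and
on a single quadratic identity. No differential equation is solved and no
singular vectors are classified. A similar idea gives their theorem on
$sp(2n,\F)$. We also correct one boundary case in the assertion on highest
weights for $o(2n,\F)$.
\end{abstract}

\section{Introduction}

In three or more variables, the harmonic polynomials of a given degree form
an irreducible module of the orthogonal Lie algebra, and every polynomial is
uniquely a sum of harmonic polynomials times powers of the quadratic
invariant. Luo and Xu [LX1] asked what remains true when multiplication and
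differentiation are interchanged in some of the variables. The homogeneous
subspaces are then in general infinite-dimensional. They proved that both
statements survive in an explicit range of degrees, and they called this a
local Howe duality.

Their proof finds all singular vectors of $sl(n,\F)$ by solving systems of
flag partial differential equations, in several cases that depend on the
parameters. The orthogonal and symplectic algebras are then handled by
carrying these vectors into one another with explicit root vectors. The
orthogonal results were published in [LX2]; see also the monograph [X]. Bai
[B1, B2] computed the Gelfand--Kirillov dimensions of the modules, and their
associated varieties were studied in [ZX, Z]. These later papers take the
irreducibility from Luo and Xu, and we know of no other proof of it. Tomasini
[T] obtained a related correspondence for $(sl(2),sl(n))$ on modules with
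nonintegral parameters, also by computing singular vectors.

The purpose of this paper is to prove the four theorems of [LX1] without such
computations. We begin with the notation and the precise statements.

Throughout, $\F$ is a field of characteristic $0$, and $n\geq 2$ and
$1\leq n_1\leq n_2\leq n$ are integers. We write $\ol{i,j}$ for the set of
integers $r$ with $i\leq r\leq j$. Let
\[
\cB=\F[x_1,\dots,x_n,y_1,\dots,y_n],\qquad \cB'=\cB[x_0].
\]
Rename the variables $z_0=x_0$, $z_i=x_i$ and $z_{n+i}=y_i$ for
$i\in\ol{1,n}$. The interchange takes place at the indices in
$S=\ol{1,n_1}\cup\ol{n+n_2+1,2n}$. That is, we put
\begin{equation}\label{XP}
(X_a,P_a)=\begin{cases}(\ptl_{z_a},\,-z_a)&\text{if }a\in S,\\
(z_a,\,\ptl_{z_a})&\text{if }a\notin S,\end{cases}
\end{equation}
and let the matrix unit $E_{a,b}$ act as $X_aP_b$. The {\it noncanonical
oscillator representations} of [LX1] are the restrictions of this action to
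the following Lie algebras, where $i,j$ run over $\ol{1,n}$:
\begin{align*}
sl(n,\F)\subset\cK&=\operatorname{Span}\{E_{i,j}-E_{n+j,n+i}\}\cong gl(n,\F),\\
o(2n,\F)&=\cK+\operatorname{Span}\{E_{i,n+j}-E_{j,n+i},\;E_{n+i,j}-E_{n+j,i}\},\\
o(2n+1,\F)&=o(2n,\F)+\operatorname{Span}\{E_{i,0}-E_{0,n+i},\;E_{0,i}-E_{n+i,0}\},\\
sp(2n,\F)&=\cK+\operatorname{Span}\{E_{i,n+j}+E_{j,n+i},\;E_{n+i,j}+E_{n+j,i}\}.
\end{align*}
The algebra $o(2n+1,\F)$ acts on $\cB'$ and the others act on $\cB$. The
Cartan subalgebras consist of diagonal matrices. The positive root vectors
are the standard ones, namely those of
\begin{equation}\label{pos}
E_{i,j}-E_{n+j,n+i}\;\;(i<j),\qquad E_{i,n+j}\pm E_{j,n+i},\qquad
E_{i,0}-E_{0,n+i}
\end{equation}
that are nonzero and lie in the algebra. Highest weights always refer to this
choice. An infinite-dimensional irreducible module of one of these algebras
$\cG\supset\cK$ is of {\it $(\cG,\cK)$-type} if it is a direct sum of
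finite-dimensional irreducible $\cK$-modules.

The Laplace operator and its dual become
\begin{align}
\cD&=\sum_{i=1}^nP_iP_{n+i}=-\sum_{i=1}^{n_1}x_i\ptl_{y_i}
+\sum_{r=n_1+1}^{n_2}\ptl_{x_r}\ptl_{y_r}-\sum_{s=n_2+1}^ny_s\ptl_{x_s},\label{D}\\
\eta&=\sum_{i=1}^nX_iX_{n+i}=\sum_{i=1}^{n_1}y_i\ptl_{x_i}
+\sum_{r=n_1+1}^{n_2}x_ry_r+\sum_{s=n_2+1}^nx_s\ptl_{y_s}
\end{align}
on $\cB$, and $\cD'=\ptl_{x_0}^2+2\cD$ and $\eta'=x_0^2+2\eta$ on $\cB'$.
Give $z_a$ the {\it signed degree} $-1$ if $a\in S$ and $1$ otherwise. Let
$\cB_{\la\ell_1,\ell_2\ra}$ be the span of the monomials in $\cB$ of signed
degree $\ell_1$ in the $x_i$ and $\ell_2$ in the $y_i$. Let $\cB_{\la k\ra}$
and $\cB'_{\la k\ra}$ be the subspaces of total signed degree $k$. Set
\[
\cH_{\la\ell_1,\ell_2\ra}=\cB_{\la\ell_1,\ell_2\ra}\cap\ker\cD,\quad
\cH_{\la k\ra}=\cB_{\la k\ra}\cap\ker\cD,\quad
\cH'_{\la k\ra}=\cB'_{\la k\ra}\cap\ker\cD'.
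\]

\begin{mainthm}\label{T1}
Let $\ell_1,\ell_2\in\Z$ with $\ell_1+\ell_2\leq n_1-n_2+1-\delta_{n_1,n_2}$.
Then
\[
\cB_{\la\ell_1,\ell_2\ra}=\bigoplus_{m=0}^\infty\eta^m(\cH_{\la\ell_1-m,\ell_2-m\ra})
=\cH_{\la\ell_1,\ell_2\ra}\oplus\eta(\cB_{\la\ell_1-1,\ell_2-1\ra}),
\]
and every nonzero $\eta^m(\cH_{\la\ell_1-m,\ell_2-m\ra})$ is an irreducible
highest-weight $sl(n,\F)$-module. The space $\cH_{\la\ell_1,\ell_2\ra}$ is
zero exactly in the following cases:
{\rm(a)} $n_2=n$ and $\ell_2<0$;
{\rm(b)} $n_1=n_2=1$ and $\ell_2>0$;
{\rm(c)} $n_1=n_2=n-1$ and $\ell_1>0$.
\end{mainthm}

\begin{mainthm}\label{T2}
Let $k\in\Z$ with $k\leq n_1-n_2+1-\delta_{n_1,n_2}$. Then
\[
\cB_{\la k\ra}=\bigoplus_{m=0}^\infty\eta^m(\cH_{\la k-2m\ra})
=\cH_{\la k\ra}\oplus\eta(\cB_{\la k-2\ra}),
\]
and every $\eta^m(\cH_{\la k-2m\ra})$ is an irreducible $o(2n,\F)$-module.
These modules are of highest-weight type if and only if $n_2=n$ or
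$n_1=n_2=n-1$. They are of $(\cG,\cK)$-type when $n_1=n_2=n$.
\end{mainthm}

\begin{mainthm}\label{T3}
For every $k\in\Z$,
\[
\cB'_{\la k\ra}=\bigoplus_{m=0}^\infty(\eta')^m(\cH'_{\la k-2m\ra})
=\cH'_{\la k\ra}\oplus\eta'(\cB'_{\la k-2\ra}),
\]
and every $(\eta')^m(\cH'_{\la k-2m\ra})$ is an irreducible
$o(2n+1,\F)$-module. These modules are of highest-weight type if and only if
$n_2=n$. They are of $(\cG,\cK)$-type when $n_1=n_2=n$.
\end{mainthm}

\begin{mainthm}\label{T4}
Let $k\in\Z$. The $sp(2n,\F)$-module $\cB_{\la k\ra}$ is irreducible unless
$n_1=n_2$ and $k=0$, in which case it is a direct sum of two irreducible
submodules. These irreducible modules are of highest-weight type if and only
if $n_2=n$. They are of $(\cG,\cK)$-type when $n_1=n_2=n$.
\end{mainthm}

These are Theorems 1--4 of [LX1], with three adjustments. First, we list the
degrees in which $\cH_{\la\ell_1,\ell_2\ra}$ vanishes. They are tacitly
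excluded in Theorem 1 of [LX1] and appear in its Sections 3 and 4. Second,
Theorem 2 of [LX1] asserts that highest-weight type forces $n_2=n$. This fails
for $n_1=n_2=n-1$, as Remark \ref{counter} shows. Third, Theorem \ref{T3}
needs no bound on $k$; irreducibility in this generality is due to Luo and Xu
[LX2] (see [Z, Proposition 2]). We do not revisit the explicit bases in [LX1]
or its results on degrees outside the range of Theorem \ref{T1}.

The idea of the proof is as follows. A nonzero submodule $V$ of harmonic
polynomials generates all polynomials under the $X_a$ and $P_a$. Modulo the
image of $\eta$, each relevant product $X_aP_b$ acts on $V$ as an element of
the enveloping algebra. Cancelling the $X$'s against the $P$'s one pair at a
time, we find that $V$ and the image of $\eta$ span the whole homogeneous
subspace. The decomposition then forces $V$ to contain every harmonic
polynomial of that degree.

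The ingredients have classical origins. Deducing irreducibility from the
simplicity of a Weyl algebra module is Howe's method [H]. There one averages
over a reductive group acting locally finitely, whereas our operators $\cD$
and $\eta$ do not in general act as part of such a group. Lemma \ref{inv} is
the case $O(2)$ of his theorem on invariants, and Lemma \ref{dec} is the usual
$sl(2)$ argument. The Weyl algebra modules \eqref{XP} are among those used in
[BBL]. Computing with $X_a$ and $P_a$ on $\ker\cD$ modulo $\eta$ is the
viewpoint of the step algebras of Mickelsson [M] and Zhelobenko [Zh], which
are applied to Laplace operators in [DER, HUW]. Identity \eqref{key} is an
elementary relation in the spirit of the characteristic identities of [BG].
Our contribution is the induction in Proposition \ref{irr}, which combines
these ideas, and the shortcut in Section 5. Apart from basic facts on the Weyl
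algebra and Weyl's theorem on complete reducibility, everything we use is
proved below.

Section 2 contains the argument common to Theorems \ref{T1}--\ref{T3}.
Sections 3 and 4 specialize it to the special linear and orthogonal algebras.
Theorem \ref{T4} is proved in Section 5.

\section{Preparation}

Let $(M,I)$ be $(\cB,\ol{1,2n})$ or $(\cB',\ol{0,2n})$. By \eqref{XP},
\begin{equation}
[X_a,X_b]=[P_a,P_b]=0,\qquad [P_a,X_b]=\delta_{a,b}\qquad\text{for }a,b\in I.
\end{equation}
These operators generate the Weyl algebra $\cW$ of all differential operators
on $M$ with polynomial coefficients, and the monomials $X^\alpha P^\beta$ form
a basis of $\cW$. Since a nonzero polynomial can be differentiated to a
nonzero constant,
\begin{equation}\label{simple}
\cW f=M\qquad\text{for }0\neq f\in M.
\end{equation}

Put $0^*=0$, $i^*=n+i$ and $(n+i)^*=i$ for $i\in\ol{1,n}$, and define
\[
\Delta=\frac12\sum_{a\in I}P_aP_{a^*},\qquad
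\rho=\frac12\sum_{a\in I}X_aX_{a^*},\qquad
h=\sum_{a\in I}X_aP_a+\frac{|I|}2.
\]
Thus $(\Delta,\rho)$ is $(\cD,\eta)$ on $\cB$ and $(\cD'/2,\eta'/2)$ on
$\cB'$. We have
\begin{equation}\label{sl2}
[\Delta,X_a]=P_{a^*},\quad [P_a,\rho]=X_{a^*},\quad [\Delta,\rho]=h,\quad
[h,\rho]=2\rho.
\end{equation}
The first two relations show that $\Delta$ and $\rho$ commute with every
\[
L_{a,b}=X_aP_b-X_{b^*}P_{a^*}.
\]

To treat all cases at once, we divide $I$ into {\it blocks}.
\begin{itemize}
\item In the {\it linear case}, $M=\cB$, the blocks are $\ol{1,n}$ and
$\ol{n+1,2n}$, and $\kappa=1$.
\item In the {\it orthogonal case}, $M=\cB$ or $\cB'$, the only block is $I$,
and $\kappa=2$.
\end{itemize}
Let $\cG$ be the span of the $L_{a,b}$ with $a,b$ in the same block. It is the
image of $\cK$ in the linear case and of $o(|I|,\F)$ in the orthogonal case.
For a block $J$, let $J^*=\{c^*\mid c\in J\}$ and
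$\ves_J=\sum_{c\in J}X_cP_c$. Then $J^*$ is a block, and
\begin{equation}\label{kappa}
\sum_{c\in J}P_cP_{c^*}=\kappa\Delta,\qquad
\sum_{c\in J}X_cX_{c^*}=\kappa\rho,\qquad
\ves_J+\ves_{J^*}+|J|=\kappa h.
\end{equation}

Grade $M=\bigoplus_\lmd M_\lmd$ by the signed degrees $\lmd=(\lmd_J)$ in the
blocks, and put $H_\lmd=M_\lmd\cap\ker\Delta$. Both $M_\lmd$ and $H_\lmd$ are
$\cG$-modules. For $a\in J$, the operators $X_a$ and $P_a$ have degrees $e_J$
and $-e_J$, where $e_J$ is the unit vector. The operators $\rho$ and $\Delta$
have degrees $\nu$ and $-\nu$, where $\nu=e_J+e_{J^*}$. On $M_\lmd$, the
operator $\ves_J$ is the scalar $\lmd_J-|S\cap J|$, so $h$ is the scalar
\begin{equation}\label{hval}
h_\lmd=\sum_J\lmd_J+n_2-n_1+\begin{cases}0&\text{if }M=\cB,\\
1/2&\text{if }M=\cB'.\end{cases}
\end{equation}
We call $\lmd$ {\it admissible} if $h_\lmd\notin\{2,3,4,\dots\}$. If $\lmd$ is
admissible, so are $\lmd-e_J$ and $\lmd-\nu$.

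\begin{lemma}\label{dec}
Let $\lmd$ be admissible. Then $\rho^m$ is injective on $H_{\lmd-m\nu}$ for
all $m\geq0$, and
\begin{equation}\label{decomp}
M_\lmd=\bigoplus_{m=0}^\infty\rho^m(H_{\lmd-m\nu})
=H_\lmd\oplus\rho(M_{\lmd-\nu}).
\end{equation}
\end{lemma}

\begin{proof}
For $g\in H_{\lmd-m\nu}$ and $i\geq1$, \eqref{sl2} gives
$\Delta\rho^ig=i(h_\lmd-2m+i-1)\rho^{i-1}g$. Hence
\[
\Delta^m\rho^mg=c_mg,\qquad c_m=m!\prod_{j=m+1}^{2m}(h_\lmd-j)\neq0,
\]
and $\Delta^{m+1}\rho^mg=0$. So $\rho^m$ is injective on $H_{\lmd-m\nu}$.
Applying $\Delta^m$ to a relation $\sum_{i\leq m}\rho^ig_i=0$ with
$g_i\in H_{\lmd-i\nu}$ gives $g_m=0$, so the first sum is direct.

Since $n_1\leq n_2$, the indices $a$ and $a^*$ never both lie in $S$.
Therefore $\Delta$ lowers the ordinary degree in the variables $z_a$ with
$a\notin S$, and each $f\in M_\lmd$ is killed by some $\Delta^{m+1}$. Then
$\Delta^mf\in H_{\lmd-m\nu}$, and $f-c_m^{-1}\rho^m\Delta^mf$ is killed by
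$\Delta^m$. Induction on $m$ proves the first equality in \eqref{decomp}. The
second follows by applying the first to $\lmd-\nu$.
\end{proof}

\begin{lemma}\label{quad}
Let $V$ be a $\cG$-submodule of $H_\lmd$, where $h_\lmd\neq2$. If $a$ and $b$
lie in the same block $J$, then $X_aP_bV\subset V+\rho M$.
\end{lemma}

\begin{proof}
Expanding $L_{a,c}L_{c,b}=(X_aP_c-X_{c^*}P_{a^*})(X_cP_b-X_{b^*}P_{c^*})$
gives the four terms
\begin{align*}
X_aP_cX_cP_b&=X_a(X_cP_c+1)P_b,\\
-X_aP_cX_{b^*}P_{c^*}&=-X_aX_{b^*}P_cP_{c^*}-\delta_{c,b^*}X_aP_b,\\
-X_{c^*}P_{a^*}X_cP_b&=-X_cX_{c^*}P_{a^*}P_b-\delta_{c,a^*}X_aP_b,\\
X_{c^*}P_{a^*}X_{b^*}P_{c^*}&=X_{b^*}(X_{c^*}P_{c^*})P_{a^*}
+\delta_{a,b}X_{c^*}P_{c^*}.
\end{align*}
Sum over $c\in J$. Each of $\delta_{c,a^*}$ and $\delta_{c,b^*}$ sums to
$\kappa-1$, so \eqref{kappa} yields
\begin{align*}
\sum_{c\in J}L_{a,c}L_{c,b}={}&X_a(\ves_J+|J|-2\kappa+2)P_b
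+X_{b^*}\ves_{J^*}P_{a^*}+\delta_{a,b}\ves_{J^*}\\
&-\kappa X_aX_{b^*}\Delta-\kappa\rho P_{a^*}P_b.
\end{align*}
Apply this to $f\in V$. Let $p$ and $q$ be the values of $\ves_J$ and
$\ves_{J^*}$ on $M_\lmd$. Then $\ves_JP_bf=(p-1)P_bf$,
$\ves_{J^*}P_{a^*}f=(q-1)P_{a^*}f$ and $\Delta f=0$. Substituting
$X_{b^*}P_{a^*}=X_aP_b-L_{a,b}$ and $p+q+|J|=\kappa h_\lmd$, we obtain
\begin{equation}\label{key}
\kappa(h_\lmd-2)X_aP_bf=\Big(\sum_{c\in J}L_{a,c}L_{c,b}+(q-1)L_{a,b}
-q\delta_{a,b}\Big)f+\kappa\rho P_{a^*}P_bf.
\end{equation}
The right side lies in $V+\rho M$.
\end{proof}

\begin{proposition}\label{irr}
If $\lmd$ is admissible, then $H_\lmd$ is zero or an irreducible
$\cG$-module.
\end{proposition}

\begin{proof}
We claim that, for every admissible $\lmd$ and every $\cG$-submodule $V$ of
$H_\lmd$,
\begin{equation}\label{claim}
X_{a_1}\cdots X_{a_d}P_{b_d}\cdots P_{b_1}V\subset V+\rho M
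\end{equation}
whenever $a_i$ and $b_i$ lie in the same block for each $i$. This is trivial
for $d=0$. For $d>0$, let $J$ be the block of $a_1$ and $b_1$, and put
$V'=\sum_{b\in J}P_bV$. The space $\sum_{b\in J}\F P_b$ commutes with $\Delta$
and is stable under brackets with $\cG$. So $V'$ is a $\cG$-submodule of
$H_{\lmd-e_J}$. By induction on $d$,
\[
X_{a_2}\cdots X_{a_d}P_{b_d}\cdots P_{b_2}V'\subset V'+\rho M.
\]
Now $X_{a_1}$ commutes with $\rho$, and $X_{a_1}V'\subset V+\rho M$ by Lemma
\ref{quad}. This proves \eqref{claim}.

Suppose $V\neq0$. By \eqref{simple}, $M=\sum_{\alpha,\beta}X^\alpha P^\beta V$.
Only the monomials with equally many $X$'s and $P$'s from each block
contribute to $M_\lmd$, and these have the form in \eqref{claim}. Hence
$M_\lmd=V+\rho(M_{\lmd-\nu})$. Since
$M_\lmd=H_\lmd\oplus\rho(M_{\lmd-\nu})$ by Lemma \ref{dec}, we get $V=H_\lmd$.
\end{proof}

As $\rho$ commutes with $\cG$, the summand $\rho^m(H_{\lmd-m\nu})$ in
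\eqref{decomp} is isomorphic to $H_{\lmd-m\nu}$. So it too is zero or
irreducible.

\begin{remark}
The decomposition \eqref{decomp} is orthogonal for the form used in [LX1],
\[
(z^\alpha|z^\beta)=\delta_{\alpha,\beta}(-1)^{\sum_{a\in S}\alpha_a}\alpha!.
\]
Indeed, $X_a$ is adjoint to $P_a$, so
$(\rho^mg|\rho^{m'}g')=(\Delta^{m'}\rho^mg|g')=0$ if $g\in H_{\lmd-m\nu}$ and
$m<m'$. The form is nondegenerate on $M_\lmd$, and hence on each summand.
\end{remark}

The last lemma of this section applies to any of the four Lie algebras. A
{\it singular vector} is a nonzero weight vector killed by all positive root
vectors. An irreducible module is of highest-weight type exactly when it
contains one.

\begin{lemma}\label{hw}
Suppose that there are nonzero integers $d_a$ $(a\in I)$, negative exactly for
$a\in S$, such that each positive root vector is a linear combination of
matrices $E_{a,b}$ with $d_a<d_b$. Then every nonzero submodule of $M$
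contains a singular vector.
\end{lemma}

\begin{proof}
Give $z_a$ the positive degree $|d_a|$. Then $X_aP_b$ is homogeneous of degree
$d_a-d_b$, so the positive root vectors lower the degree. Monomials are weight
vectors, so a nonzero submodule contains nonzero weight vectors. One of least
degree is singular.
\end{proof}

\section{The $sl(n,\F)$-Variation}

\begin{proof}[Proof of Theorem \ref{T1}]
Take the linear case with $\lmd=(\ell_1,\ell_2)$. The hypothesis gives
$h_\lmd\leq1$ by \eqref{hval}, so $\lmd$ is admissible. The center of $\cK$
acts on $M_\lmd$ by scalars, so $\cK$ and $sl(n,\F)$ have the same submodules
there. Lemma \ref{dec} and Proposition \ref{irr} now give the decomposition
and the irreducibility. Lemma \ref{hw}, with $d_i=2(i-n_1)-1$ and
$d_{n+i}=2(n_2-i)+1$, shows that the nonzero summands are of highest-weight
type.

It remains to decide when $\cH_{\la\ell_1,\ell_2\ra}$ vanishes. In case (a),
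$\cB_{\la\ell_1,\ell_2\ra}=0$. In case (b), a nonzero
$f\in\cB_{\la\ell_1,\ell_2\ra}$ is divisible by $y_1$. If $gy_1^m$ is its
lowest term in $y_1$, then the coefficient of $y_1^{m-1}$ in $\cD f$ is
$-mx_1g\neq0$. Case (c) is the same with $x_n$ and $y_n$ in place of $y_1$ and
$x_1$. In all other cases, since $\ell_1+\ell_2\leq0$, one line of the
following table applies. By \eqref{D}, it gives a nonzero element of
$\cH_{\la\ell_1,\ell_2\ra}$.
\[
\begin{array}{ll}
x_1^{-\ell_1}y_n^{-\ell_2}&\text{if }\ell_1\leq0,\ \ell_2\leq0;\\[2pt]
x_1^{-\ell_1}y_{n_2}^{\ell_2}&\text{if }\ell_2>0,\ n_1<n_2;\\[2pt]
x_{n_2}^{\ell_1}y_n^{-\ell_2}&\text{if }\ell_1>0,\ n_1<n_2<n;\\[2pt]
x_1^{-\ell_1-\ell_2}(x_1y_2-x_2y_1)^{\ell_2}&\text{if }\ell_2>0,\ n_1=n_2\geq2;\\[2pt]
y_n^{-\ell_1-\ell_2}(x_{n-1}y_n-x_ny_{n-1})^{\ell_1}
&\text{if }\ell_1>0,\ n_1=n_2\leq n-2.
\end{array}
\]
In the last two lines, $\cD$ is a derivation that kills both factors.
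\end{proof}

\section{The $o(2n,\F)$- and $o(2n+1,\F)$-Variations}

We first settle the types of the modules, including the symplectic ones.

\begin{lemma}\label{type}
Let $\cG$ be $o(2n,\F)$, $o(2n+1,\F)$ or $sp(2n,\F)$, and let $V$ be an
irreducible $\cG$-submodule of $M$.

{\rm(i)} $V$ is of highest-weight type if and only if $n_2=n$, or
$\cG=o(2n,\F)$ and $n_1=n_2=n-1$.

{\rm(ii)} If $n_1=n_2=n$, then $V$ is of $(\cG,\cK)$-type.
\end{lemma}

\begin{proof}
(i) Order $I$ by
\[
1\prec2\prec\cdots\prec n\prec0\prec2n\prec2n-1\prec\cdots\prec n+1,
\]
omitting $0$ if $M=\cB$. The vectors \eqref{pos} involve only matrices
$E_{a,b}$ with $a\prec b$. If $n_2=n$, then $S$ is an initial segment, so Lemma
\ref{hw} applies with suitable increasing $d_a$. For $o(2n,\F)$ the matrix
$E_{n,2n}$ does not occur, so we may also interchange $n$ and $2n$ in the
order. After this interchange, $S$ is an initial segment when $n_1=n_2=n-1$.

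In the remaining cases $n_2<n$, and moreover $n_1\leq n-2$ if $\cG=o(2n,\F)$.
Consider the positive root vector
\[
\begin{array}{ll}
E_{n-1,2n}-E_{n,2n-1}\mapsto-x_{n-1}y_n-x_nP_{2n-1}&\text{for }o(2n,\F),\\[2pt]
E_{n,0}-E_{0,2n}\mapsto x_0y_n+x_n\ptl_{x_0}&\text{for }o(2n+1,\F),\\[2pt]
E_{n,2n}\mapsto-x_ny_n&\text{for }sp(2n,\F).
\end{array}
\]
It raises the ordinary degree in $y_n$ of each nonzero polynomial by exactly
one. So it is injective, and $M$ has no singular vector.

(ii) Here $\cK$ acts by the operators
$-x_j\ptl_{x_i}-y_j\ptl_{y_i}-\delta_{i,j}$. They preserve the ordinary degree
in $x_0$ and the ordinary total degree in the other variables. The
corresponding homogeneous subspaces are finite-dimensional, and the center of
$\cK$ acts on each by scalars. By Weyl's theorem, $M$ is a direct sum of
finite-dimensional irreducible $\cK$-modules, and hence so is $V$. Finally,
$\cG$ contains one of $E_{n+1,2}\pm E_{n+2,1}$, which acts as multiplication by
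$-(x_2y_1\pm x_1y_2)$. So $V$ is infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take the orthogonal case with $M=\cB$ and $\lmd=k$. By \eqref{hval},
$h_\lmd\leq1$, so $\lmd$ is admissible. Since $k\leq0$, we have
$x_1^{2m-k}\in\cH_{\la k-2m\ra}$, so no summand vanishes. Now apply Lemma
\ref{dec}, Proposition \ref{irr} and Lemma \ref{type}.
\end{proof}

\begin{remark}\label{counter}
Let $n_1=n_2=n-1$ and $k\leq0$. Every $X_aP_b$ with $a\prec b$ in the
interchanged order kills $y_n^{-k}$. Indeed, either $b\notin S$ and
$P_b=\ptl_{z_b}$, or $a,b\in S$ and $X_aP_b=-z_b\ptl_{x_a}$. Thus $y_n^{-k}$ is
a highest-weight vector of the $o(2n,\F)$-module $\cH_{\la k\ra}$, although
$n_2<n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
Take the orthogonal case with $M=\cB'$ and $\lmd=k$. By \eqref{hval}, $h_\lmd$
is not an integer, so every $k$ is admissible. The space $\cB'_{\la k\ra}$
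contains $x_1^{-k}$ if $k\leq0$ and $y_1^k$ if $k\geq0$. This monomial is not
in the image of $\eta'$, because $\eta'$ raises the degree in $x_0$ by exactly
two. So $\cH'_{\la k\ra}\neq0$ for all $k$ by Lemma \ref{dec}. The theorem now
follows from that lemma, Proposition \ref{irr} and Lemma \ref{type}.
\end{proof}

\section{Noncanonical Representations of $sp(2n,\F)$}

Let $M=\cB$, and put $Q_i=P_{n+i}$ and $Q_{n+i}=-P_i$ for $i\in\ol{1,n}$. The
image of $sp(2n,\F)$ is spanned by the operators
\[
R_{a,b}=X_aQ_b+X_bQ_a,\qquad a,b\in\ol{1,2n}.
\]
Let $\cU$ be the unital algebra that they generate. It lies in the subalgebra
$\cW_0=\operatorname{Span}\{X^\alpha Q^\beta\mid|\alpha|=|\beta|\}$ of
operators of signed degree $0$.

The matrix of scalars $[Q_a,X_b]$ is skew-symmetric. Hence
$X_a\leftrightarrow Q_a$ defines an involutive automorphism $\sigma$ of $\cW$.
It preserves $\cW_0$ and fixes every $R_{a,b}$. Moreover,
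\begin{equation}\label{sig}
\sigma(X_iP_i)=-X_{n+i}P_{n+i}-1\quad\text{for }i\in\ol{1,n},\qquad
\sigma(h)=-h.
\end{equation}

\begin{lemma}\label{inv}
Every $\sigma$-invariant element $w$ of $\cW_0$ lies in $\cU$.
\end{lemma}

\begin{proof}
Filter $\cW$ by the total degree in the $X_a$ and $Q_a$. The associated graded
algebra is the polynomial algebra in their symbols $u_a$ and $v_a$, which
$\sigma$ interchanges. Put
\[
s_{a,b}=u_av_b+u_bv_a,\qquad t_{a,b}=u_av_b-u_bv_a.
\]
The leading symbol of $w$ is a homogeneous polynomial in the products
$u_av_b=(s_{a,b}+t_{a,b})/2$. Averaging over $\sigma$, we can write it with an
even number of factors $t_{a,b}$ in each term. Since
\[
t_{a,b}t_{c,d}=s_{a,d}s_{b,c}-s_{a,c}s_{b,d},
\]
it is a homogeneous polynomial in the $s_{a,b}$, and so it is the leading
symbol of an element of $\cU$. Subtract this element from $w$ and use induction
on the degree.
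\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The space $\cB_{\la k\ra}$ is nonzero, since it contains $x_1^{-k}$ or $y_1^k$.
Let $f,g\in\cB_{\la k\ra}$ with $f\neq0$. By \eqref{simple} and the grading,
$g=wf$ for some $w\in\cW_0$.

{\it Case 1. $n_1<n_2$ or $k\neq0$.} We choose $\theta\in\cW_0$ such that
$\theta$ and $\sigma(\theta)$ act diagonally on the monomials of
$\cB_{\la k\ra}$ and have no common eigenvalue there. If $n_1<n_2$, take
$\theta=x_{n_2}\ptl_{x_{n_2}}$, for which
$\sigma(\theta)=-y_{n_2}\ptl_{y_{n_2}}-1$ by \eqref{sig}. If $n_1=n_2$, take
$\theta=h$; then $\theta$ and $\sigma(\theta)$ act as $k$ and $-k$. As $f$
involves finitely many monomials, interpolation gives a polynomial $\varphi$
with $\varphi(\theta)f=f$ and $\varphi(\sigma(\theta))f=0$. The operator
\[
w\varphi(\theta)+\sigma(w)\varphi(\sigma(\theta))
\]
lies in $\cU$ by Lemma \ref{inv} and sends $f$ to $g$. So $\cB_{\la k\ra}$ is
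irreducible.

{\it Case 2. $n_1=n_2$ and $k=0$.} Let $\tau$ be the involutive automorphism
of $\cB$ given by $x_i\leftrightarrow y_i$ for $i\leq n_1$ and
$x_s\leftrightarrow-y_s$ for $s>n_1$. It reverses the signed degree, and
$\tau X_a\tau=Q_a$ for all $a$ by \eqref{XP}. Thus $\sigma$ is conjugation by
$\tau$, and $\tau$ commutes with $\cU$. So $\cB_{\la0\ra}=\cB^+\oplus\cB^-$,
where the eigenspaces $\cB^\pm$ of $\tau$ are submodules. Both are nonzero:
$1\in\cB^+$, while $\cB^-$ contains $x_1x_n+y_1y_n$ if $n_1<n$ and
$x_1y_2-x_2y_1$ if $n_1=n$. If $f$ and $g$ lie in the same eigenspace, then
$\sigma(w)f=\tau w\tau f=g$. So the element $(w+\sigma(w))/2$ of $\cU$ sends
$f$ to $g$, and $\cB^\pm$ are irreducible.

The assertions on the types follow from Lemma \ref{type}.
\end{proof}

\vspace{0.6cm}
\noindent{\Large\bf References}

\begin{description}

\item[{[B1]}] Z. Bai, Gelfand--Kirillov dimensions of the $\Z^2$-graded
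oscillator representations of $sl(n)$, arXiv:1501.04774.

\item[{[B2]}] Z. Bai, Gelfand--Kirillov dimensions of the $\Z$-graded
oscillator representations of $o(n,\mathbb{C})$ and $sp(2n,\mathbb{C})$,
arXiv:1501.04781.

\item[{[BBL]}] G. Benkart, D. Britten and F. Lemire, Modules with bounded
weight multiplicities for simple Lie algebras, {\it Math. Z.} {\bf 225} (1997),
333--353.

\item[{[BG]}] A. J. Bracken and H. S. Green, Vector operators and a polynomial
identity for $SO(n)$, {\it J. Math. Phys.} {\bf 12} (1971), 2099--2106.

\item[{[DER]}] H. De Bie, D. Eelbode and M. Roels, The harmonic transvector
algebra in two vector variables, arXiv:1510.06566.

\item[{[HUW]}] J. T. Hartwig, L. R. Uhl and D. A. Williams II, Exact solutions
to the Klein--Gordon equation via reduction algebras, arXiv:2507.04572.

\item[{[H]}] R. Howe, Remarks on classical invariant theory, {\it Trans. Amer.
Math. Soc.} {\bf 313} (1989), 539--570.

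\item[{[LX1]}] C. Luo and X. Xu, Oscillator variations of the classical theorem
on harmonic polynomials, arXiv:1012.2931.

\item[{[LX2]}] C. Luo and X. Xu, $\Z$-graded oscillator generalizations of the
classical theorem on harmonic polynomials, {\it J. Lie Theory} {\bf 23} (2013),
979--1003.

\item[{[M]}] J. Mickelsson, Step algebras of semi-simple subalgebras of Lie
algebras, {\it Rep. Math. Phys.} {\bf 4} (1973), 307--318.

\item[{[T]}] G. Tomasini, A Howe-type correspondence for the dual pair
$(sl_2,sl_n)$ in $sl_{2n}$, arXiv:0911.5210.

\item[{[X]}] X. Xu, {\it Representations of Lie Algebras and Partial
Differential Equations}, arXiv:1601.07646.

\item[{[Z]}] H. Zhang, Non-canonical oscillator representations of orthogonal
Lie algebras and Pfaffian varieties, arXiv:2610.25157.

\item[{[ZX]}] H. Zhang and X. Xu, Orthogonal oscillator representations,
Laplace equations and intersections of determinantal varieties,
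arXiv:2412.07569.

\item[{[Zh]}] D. P. Zhelobenko, Extremal projectors and generalized Mickelsson
algebras over reductive Lie algebras, {\it Math. USSR-Izv.} {\bf 33} (1989),
85--100.

\end{description}

\end{document}
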